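\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Existence of Optimin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of Ismail's theorem that every finite $n$-person game has an optimin point in mixed strategies. Once the payoffs that the players guarantee are treated as variables, the definition of optimin describes a compact set, and maximizing a linear function on this set yields an optimin. The proof needs no lemma, no limiting argument, and no result on correspondences or semi-continuous functions. It applies to every game with compact strategy spaces and continuous utilities, and it establishes super-Nash performance in the same step.
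\end{abstract}

\section{Introduction}
\label{sec:intro}

Since \citet{neumann1928}, strategies in zero-sum games have been judged by the payoffs they guarantee. The \textit{optimin} criterion of \citet{ismail2014,ismail2025} carries this idea to general games. It asks what each player guarantees at a profile when the others may leave it, but only for strategies that are strictly profitable, and it selects the profiles whose guarantees are Pareto optimal. The main theorem of \citet{ismail2025} is that such a profile exists in every finite game in mixed extension. The obstacle is that the profitable deviations change with the profile, so the guarantees are discontinuous.

In this note, I prove the theorem from the extreme value theorem for continuous functions. The proof rests on one observation. To say that a profile guarantees a player a given payoff is to say, of \textit{every} deviation by other players, that either the player still gets that payoff or some deviator does not gain. These alternatives are weak inequalities, and the list of deviations no longer depends on the profile. The pairs of profiles and guaranteed payoffs therefore form a closed set, on which the sum of the guaranteed payoffs can be maximized.

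The argument treats any number of players at once and covers all compact games with continuous utilities (Theorem~\ref{thm:existence}). It also produces an optimin that performs at least as well as any prescribed profile, which gives super-Nash performance (Corollary~\ref{cor:supernash}). Section~\ref{sec:literature} compares it with Ismail's proof and with the more recent argument of \citet{seven2026} for correlated optimin.

\section{The optimin criterion}
\label{sec:defn}

This section recalls the definitions of \citet{ismail2025} and shows by example that performance can be discontinuous.

\subsection{Setup}

A \textit{compact game} $\Gamma=(S_i,u_i)_{i\in N}$ has players $N=\{1,\dots,n\}$, nonempty compact strategy spaces $S_i$, and continuous utilities $u_i:S\to\mathbb{R}$, where $S=\prod_{i\in N}S_i$. Every finite game in mixed extension is a compact game, since its strategy spaces are simplices and its utilities are multilinear.

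For $p,q\in S$ and $J\subseteq N$, the profile $(q_J,p_{-J})$ agrees with $q$ on $J$ and with $p$ elsewhere. Vectors in $\mathbb{R}^n$ are compared coordinatewise, and $w$ \textit{Pareto dominates} $v$ if $w\geq v$ and $w\neq v$.

\begin{defn}[Performance function]
For $p\in S$ and $j\in N$, let
\[
B_j(p)=\{p_j\}\cup\{q_j\in S_j\mid u_j(q_j,p_{-j})>u_j(p)\},
\]
and put $B_{-i}(p)=\prod_{j\neq i}B_j(p)$. The \textit{performance} of $p$ is the vector $\pi(p)$ with coordinates
\[
\pi_i(p)=\inf_{p'_{-i}\in B_{-i}(p)}u_i(p_i,p'_{-i}).
\]
\end{defn}

Because $u_i$ is bounded and $p_{-i}\in B_{-i}(p)$, the number $\pi_i(p)$ is finite and at most $u_i(p)$.

\begin{defn}
A profile $\bar p\in S$ is an \textit{optimin point} if there is no $p\in S$ such that $\pi(p)$ Pareto dominates $\pi(\bar p)$.
\end{defn}

\subsubsection*{Illustrative example}

In the games of Figure~\ref{fig:games}, write a mixed profile as $(x,y)$, where $x$ is the probability of Top and $y$ is the probability of Left. Consider the game on the left. At $(1,1)$ nobody can gain by deviating, so $\pi_1(1,1)=1$. At $(x,1)$ with $x<1$, player 2 gains by moving to Right, so $\pi_1(x,1)=0$. Thus the extreme value theorem cannot be applied to $\pi$ itself.

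\begin{figure}[ht]
\[
\begin{array}{r|c|c|}
\multicolumn{1}{r}{} & \multicolumn{1}{c}{\text{Left}} & \multicolumn{1}{c}{\text{Right}}\\
\cline{2-3}
\text{Top} & 1,1 & 0,1\\
\cline{2-3}
\text{Bottom} & 0,0 & 0,1\\
\cline{2-3}
\end{array}
\qquad\qquad
\begin{array}{r|c|c|}
\multicolumn{1}{r}{} & \multicolumn{1}{c}{\text{Left}} & \multicolumn{1}{c}{\text{Right}}\\
\cline{2-3}
\text{Top} & 1,1 & 0,1\\
\cline{2-3}
\text{Bottom} & 0,1 & 0,0\\
\cline{2-3}
\end{array}
\]
\caption{A game with discontinuous performance (left) and a game with no optimin when weakly profitable deviations are allowed (right).}
\label{fig:games}
\end{figure}

\section{Results}

The existence proof comes first. Super-Nash performance and the role of strict profitability are discussed afterwards.

\subsection{The existence of optimin}

The following statement contains Theorem~1 of \citet{ismail2025} and the extension to compact games noted there.

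\begin{thm}[Existence]
\label{thm:existence}
Every compact game, and in particular every finite $n$-person game in mixed extension, has an optimin point. Moreover, for each $r\in S$ there is an optimin point $\bar p$ with $\pi(\bar p)\geq\pi(r)$.
\end{thm}

\begin{proof}
Fix $r\in S$ and let
\[
K=\{(p,v)\in S\times\mathbb{R}^n\mid \pi(r)\leq v\leq\pi(p)\}.
\]
The infimum defining $\pi_i(p)$ runs over the profiles $(q_J,p_{-J})$ such that $i\notin J$ and $u_j(q_j,p_{-j})>u_j(p)$ for all $j\in J$. Hence $v\leq\pi(p)$ if and only if, for all $i\in N$, $J\subseteq N\setminus\{i\}$, and $q\in S$,
\begin{equation}
\label{eq:key}
v_i\leq u_i(q_J,p_{-J})
\quad\text{or}\quad
u_j(q_j,p_{-j})\leq u_j(p)\ \text{ for some } j\in J.
\end{equation}
For each $(i,J,q)$, the pairs $(p,v)$ satisfying \eqref{eq:key} form a finite union of closed sets, by continuity of the utilities. So $K$ is an intersection of closed sets. It contains $(r,\pi(r))$ and lies in $S\times\prod_i[\pi_i(r),\max u_i]$, so it is nonempty and compact.

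Let $(\bar p,\bar v)$ maximize $v_1+\dots+v_n$ on $K$. Then $\pi(\bar p)\geq\bar v\geq\pi(r)$. If some $\pi(p)$ Pareto dominated $\pi(\bar p)$, then $(p,\pi(p))$ would be a point of $K$ with a larger sum. Thus $\bar p$ is an optimin point.
\end{proof}

In words, $J$ is the set of players who deviate and $q_J$ is what they switch to. The empty set is allowed, and for it \eqref{eq:key} reads $v_i\leq u_i(p)$.

\subsection{Properties of optimin}

Taking $r$ to be an equilibrium gives the first assertion of Proposition~1 in \citet{ismail2025}.

\begin{cor}[Super-Nash performance]
\label{cor:supernash}
If $q^*$ is a Nash equilibrium of a compact game, then some optimin point $\bar p$ satisfies $u_i(\bar p)\geq\pi_i(\bar p)\geq u_i(q^*)$ for all $i$.
\end{cor}

\begin{proof}
At an equilibrium, $B_j(q^*)=\{q^*_j\}$ for all $j$, so $\pi_i(q^*)=u_i(q^*)$ for all $i$. Apply Theorem~\ref{thm:existence} with $r=q^*$.
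\end{proof}

The original proof of this assertion infers that $q^*$ is undominated in performance from the fact that no \textit{optimin} dominates it. That step needs more than existence, and the second sentence of Theorem~\ref{thm:existence} supplies what is needed.

The inequalities in \eqref{eq:key} are weak because profitability is strict. The next remark shows that strictness cannot be dropped.

\begin{rem}
\label{rem:weak}
If $B_j(p)$ is replaced by the set of weak better responses, or by the set of best responses, then a finite game in mixed extension may have no optimin point.
\end{rem}

\begin{proof}
Take the game on the right of Figure~\ref{fig:games}, and let $\hat\pi$ be either modified performance function. Every profile $p=(x,y)$ has $\hat\pi_2(p)\leq1$ and $0\leq\hat\pi_1(p)<1$. Indeed, if $x<1$ then player 1 never gets more than $x$, and if $x=1$ then Right is a best response and gives player 1 zero. Now choose $x'$ with $\hat\pi_1(p)<x'<1$. Left is the only best response to $x'$ and always pays player 2 one. Hence $\hat\pi(x',1)=(x',1)$, which Pareto dominates $\hat\pi(p)$.
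\end{proof}

\section{Application: correlated optimin}
\label{sec:apps}

The same proof recovers the existence results of \citet[Propositions 3 and 7]{seven2026}. In that model, a profile $a$ of pure actions in a finite game is drawn from a distribution $P$, and each player $j$ is told $a_j$. A rule $\sigma_j$ assigns a pure action (or, in a variant, a mixed action) to each $a_j$. The rule is admissible at $P$ if
\[
g_j(P,\sigma_j,a_j)=\sum_{a_{-j}}P(a)\bigl[u_j(\sigma_j(a_j),a_{-j})-u_j(a)\bigr]
\]
is positive whenever $\sigma_j(a_j)\neq a_j$. The performance $\pi_i(P)$ is the infimum of
\[
f_i(P,\sigma_{-i})=\sum_aP(a)\,u_i(a_i,\sigma_{-i}(a_{-i}))
\]
over admissible rules of the other players. A \textit{correlated optimin} is a distribution whose performance is Pareto undominated.

Here $v\leq\pi(P)$ if and only if, for all $i$ and all $\sigma_{-i}$, either $v_i\leq f_i(P,\sigma_{-i})$, or $g_j(P,\sigma_j,a_j)\leq0$ for some $j\neq i$ and some $a_j$ with $\sigma_j(a_j)\neq a_j$. These are finitely many weak linear inequalities in $(P,v)$. With this condition in place of \eqref{eq:key}, and the simplex of distributions in place of $S$, the proof of Theorem~\ref{thm:existence} applies unchanged.

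\section{Relevant literature}
\label{sec:literature}

Theorem~\ref{thm:existence} is essentially due to \citet{ismail2025}, and only its proof is offered as new. The original proof rests on a six-step lemma that $\pi_i$ is upper semi-continuous. The lemma decomposes $\pi_i$, shows that the strict better-response correspondence is lower hemi-continuous, and applies a theorem of \citet{berge1959}. The performance functions are then maximized one player at a time. Both parts are written for two players, and the general case is left to analogy.

The closest work, and the simplest earlier argument of this kind that I know, is that of \citet{seven2026}. It concerns the different concept described in section~\ref{sec:apps}, and it avoids Berge's theorem. It takes a convergent sequence of distributions, chooses a worst or $\varepsilon$-worst deviation at the limit, shows that this deviation is eventually admissible along the sequence, and bounds a limit superior. It then uses the facts that a sum of upper semi-continuous functions is upper semi-continuous and attains its maximum. The improvement on a given equilibrium comes from a second, constrained maximization (Corollary~1 there), which is the model for the constraint $v\geq\pi(r)$ above.

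Several ingredients of the present proof are familiar. Both papers use the fact that strict inequalities define open sets. Finding a Pareto optimum by maximizing a sum is classical \citep[see, e.g.,][]{geoffrion1968} and is also Seven's method. Describing a closed feasible set by infinitely many either--or constraints is a known device in generalized semi-infinite programming \citep{gunzel2007,jongen2011}. The failure in Remark~\ref{rem:weak} is the usual one for a leader whose follower breaks ties adversely \citep[see][]{stengel2010}.

The simplification comes from condition \eqref{eq:key}. Closedness of $\{(p,v)\mid v\leq\pi(p)\}$ is equivalent to upper semi-continuity of the $\pi_i$, so the underlying fact is the same as in the earlier proofs. In this form, however, it can be read off the definition, with no deviation to select and no limit to take. The only function that has to be maximized is linear, and a single maximization gives both existence and super-Nash performance for any number of players.

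\begin{thebibliography}{9}

\bibitem[Berge(1959)]{berge1959}
Berge, C. (1959). \textit{Espaces topologiques: fonctions multivoques}. Paris: Dunod.

\bibitem[Geoffrion(1968)]{geoffrion1968}
Geoffrion, A. M. (1968). Proper efficiency and the theory of vector maximization. \textit{Journal of Mathematical Analysis and Applications} 22, 618--630.

\bibitem[G\"unzel et al.(2007)]{gunzel2007}
G\"unzel, H., H. Th. Jongen, and O. Stein (2007). On the closure of the feasible set in generalized semi-infinite programming. \textit{Central European Journal of Operations Research} 15, 271--280.

\bibitem[Ismail(2014)]{ismail2014}
Ismail, M. (2014). Maximin equilibrium. Maastricht University GSBE Research Memorandum RM/14/037.

\bibitem[Ismail(2025)]{ismail2025}
Ismail, M. S. (2025). Super-Nash performance. arXiv:1912.00211, version dated 4 March 2025; first posted December 2019.

\bibitem[Jongen and Shikhman(2011)]{jongen2011}
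Jongen, H. Th. and V. Shikhman (2011). Generalized semi-infinite programming: the nonsmooth symmetric reduction ansatz. \textit{SIAM Journal on Optimization} 21, 193--211.

\bibitem[Seven(2026)]{seven2026}
Seven, M. M. (2026). Correlated optimin. arXiv:2605.19129.

\bibitem[von Neumann(1928)]{neumann1928}
von Neumann, J. (1928). Zur Theorie der Gesellschaftsspiele. \textit{Mathematische Annalen} 100, 295--320.

\bibitem[von Stengel and Zamir(2010)]{stengel2010}
von Stengel, B. and S. Zamir (2010). Leadership games with convex strategy sets. \textit{Games and Economic Behavior} 69, 446--457.

\end{thebibliography}

\end{document}
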